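\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\D}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}

\title{Computing a Dirichlet domain one tile at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Despr\'e, Kolbe, Parlier, and Teillaud proved that a fundamental polygon of perimeter $L$ for a closed orientable hyperbolic surface of genus $g$ can be turned into a Dirichlet domain in time $O((g^2L)^{6g-4})$, with a constant that depends on the metric. We give a short and elementary proof of this theorem. The algorithm is a single greedy loop that lays down copies of the input polygon, and it uses no triangulation. It also lets the user choose the center, and it runs in time $O(g^4(L/s)^6)$, where $s$ is the systole and the constant is absolute.
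\end{abstract}

\section{Introduction and motivation}\label{sec:intro}

Hyperbolic surfaces are classical objects of geometry and number theory, and they have lately become objects to compute with. The usual way to hand one to a computer is as a polygon in the hyperbolic plane whose sides are glued in pairs. Such a polygon can be arbitrarily long and thin, even for a fixed surface, and it then says little about distances.

A Dirichlet domain does not have this defect. Informally, it is obtained by fixing a center in the plane and keeping, for each point of the surface, the lifts that are closest to the center. Voight~\cite{voight} gave an algorithm that constructs Dirichlet domains of Fuchsian groups, without a bound on its running time. Despr\'e, Kolbe, Parlier, and Teillaud~\cite[Theorem~1]{dkpt} showed that, from a polygon of perimeter $L$ for a surface of genus $g$, some Dirichlet domain can be found in time $O((g^2L)^{6g-4})$. As they point out at the end of their Section~6, the constant depends on the metric. Their proof builds a system of loops, moves its basepoint so that the loops can be straightened without crossings, and triangulates the resulting polygon. It then calls the Delaunay flip algorithm, whose analysis by Despr\'e, Schlenker, and Teillaud~\cite{dst} supplies the exponent $6g-4$. We know of no other proof. Later work uses this theorem as a starting point: for instance, Despr\'e, Gezalyan, and Pouget~\cite{dgp} move the center of a domain in time $O(g^2\log g)$, provided that it is already a Dirichlet domain.

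This paper gives a direct proof, which needs none of these steps and yields a stronger statement.

\begin{theorem}\label{th:main}
Let $\Pi$ be a fundamental polygon of perimeter $L$, with its side pairings, for a closed orientable hyperbolic surface of genus $g$ and systole $s$. The Dirichlet domain centered at any given point of $\Pi$ can be computed in time $O(g^4(L/s)^6)$, with an absolute constant. In particular, it can be computed in time $O((g^2L)^{6g-4})$, with a constant that depends only on $s$.
\end{theorem}

The algorithm explores the tiling of the plane by copies of $\Pi$, starting from the center, and it borrows from several sources. Covering a ball with copies of a fundamental domain is a standard technique for hyperbolic $3$-manifolds, see Hodgson and Weeks~\cite{hw}, and Goerner~\cite{goerner}, who adds the copies in order of distance. Approximating a Dirichlet domain from outside by finitely many half-planes is the basis of Voight's algorithm. Treating the nearest event first, and discarding what can be reached by a shorter route, is the continuous Dijkstra paradigm of Mitchell, Mount, and Papadimitriou~\cite{mmp}. It was adapted to glued Euclidean polygons in~\cite{loss} and to Dirichlet domains in~\cite{dgp}, which is the work closest to ours in method. Our contribution is a pruning rule that takes a few lines to justify (Lemma~\ref{lem:key}) and applies to an arbitrary polygon. It confines the exploration to the copies that meet the Dirichlet domain, and a standard packing argument counts those. As in~\cite{dkpt}, running times are measured in the real RAM model.

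Section~\ref{sec:prelim} collects the textbook facts that we use, and Section~\ref{sec:algo} states the algorithm. We prove that it is correct in Section~\ref{sec:correct} and bound its number of iterations in Section~\ref{sec:count}. Section~\ref{sec:time} adds up the costs and derives Theorem~\ref{th:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $S=\HH/\Gamma$ is a closed orientable hyperbolic surface of genus $g\ge2$ and diameter $\Delta$. We write $d$ for the distance in $\HH$ and $B(x,r)$ for the open disk of center $x$ and radius $r$, with $B(x,\infty)=\HH$. The \emph{systole} $s>0$ is the length of a shortest non-contractible closed curve on $S$. Thus $d(p,\gamma p)\ge s$ for all $p\in\HH$ and all $\gamma\in\Gamma\setminus\{\id\}$.

\subsection{Fundamental polygons and tiles}

A \emph{fundamental polygon} is a closed topological disk $P\subset\HH$, bounded by finitely many geodesic sides and not necessarily convex, whose images under $\Gamma$ cover $\HH$ and have disjoint interiors. Its sides are paired: each side $e$ is the image of its partner by a \emph{side pairing} $\gamma_e\in\Gamma$, and $\gamma_eP$ is the copy of $P$ on the other side of $e$. A compact set meets finitely many copies of $P$, and the area of $P$ is that of $S$, namely $4\pi(g-1)$.

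The boundary of $P$ projects to a graph on $S$ with one face. As in~\cite[Section~2.2]{dkpt}, the vertices of this graph are taken to have degree at least three. If it has $v$ vertices and $m$ edges, then $v-m+1=2-2g$ and $3v\le2m$, so $P$ has $2m\le12g-6$ sides.

The input polygon is denoted by $\Pi$ and its perimeter by $L$. We call the copies $\alpha\Pi$, $\alpha\in\Gamma$, \emph{tiles}.

\subsection{The Dirichlet domain}

Fix a point $x\in\Pi$, for example a vertex. The \emph{Dirichlet domain} centered at $x$ is
\[
\D=\bigcap_{\gamma\in\Gamma}H(\gamma),\qquad\text{where}\quad H(\gamma)=\{p\in\HH : d(x,p)\le d(\gamma x,p)\}.
\]
Here $H(\id)=\HH$, and every other $H(\gamma)$ is a closed half-plane. Since $d(\gamma x,p)=d(x,\gamma^{-1}p)$, a point lies in $\D$ exactly when no point of its orbit is closer to $x$. It is classical that $\D$ is a convex fundamental polygon with $x$ in its interior, and that a side carried by $\partial H(\gamma)$ has side pairing $\gamma$~\cite[\S9.4]{beardon}. Its angles are less than $\pi$, so the degree condition holds, and $\D$ has at most $12g-6$ sides.

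Every point of $\D$ is within distance $\Delta$ of $x$, so the sides of $\D$ have length at most $2\Delta$. We also have
\begin{equation}\label{eq:sizes}
s\le2\Delta\le L\qquad\text{and}\qquad L\ge1 .
\end{equation}
Indeed, a point of $\partial\D$ is within distance $\Delta$ of two distinct points of $\Gamma x$, which gives $s\le2\Delta$. A segment joining two points of $\Pi$ extends to a segment joining two points of $\partial\Pi$, which gives $\Delta\le\operatorname{diam}\Pi\le L/2$. Finally, $\Pi$ has area at least $4\pi$, so it does not fit in a disk of radius $1/2$.

\section{Algorithm overview}\label{sec:algo}

The algorithm maintains a finite set $A\subset\Gamma$ containing the identity, which records the tiles laid down so far. We associate with it the two sets
\[
U_A=\bigcup_{\alpha\in A}\alpha\Pi\qquad\text{and}\qquad \D_A=\bigcap_{\alpha,\beta\in A}H(\alpha\beta^{-1}).
\]
The set $\D_A$ is closed and convex, and it contains $\D$. A \emph{free side} is a segment $\alpha e$, where $\alpha\in A$ and $e$ is a side of $\Pi$, such that $\alpha\gamma_e\notin A$. In other words, it separates a tile that has been laid down from one that has not.

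\begin{enumerate}
\item\label{step:init} Set $A=\{\id\}$.
\item\label{step:loop} While some free side meets $\D_A$: among all points of $\D_A$ that lie on free sides, take a point $y$ closest to $x$, take a free side $\alpha e$ containing $y$, and add $\alpha\gamma_e$ to $A$.
\item\label{step:out} Output $\D_A$.
\end{enumerate}

\paragraph{Input and data structure.}
The input is the point $x$ and the list of the $O(g)$ sides $e$ of $\Pi$, each with its endpoints and its isometry $\gamma_e$. Neither $s$ nor $\Delta$ needs to be known. Besides the list $A$, we keep one record for each $\alpha\in A$ and each side $e$ of $\Pi$. It holds the isometry $\alpha\gamma_e$, a flag telling whether $\alpha e$ is free, and the \emph{clipped side} $\alpha e\cap\D_A$, which is a segment, a point, or empty.

\section{Recognizing points of the Dirichlet domain}\label{sec:correct}

The purpose of this section is to show that the algorithm never strays from $\D$, although it does not know $\D$ in advance.

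\begin{proposition}\label{prop:correct}
At all times, every tile $\alpha\Pi$ with $\alpha\in A$ meets $\D$. If the loop in Step~\ref{step:loop} stops, then $\D_A=\D$.
\end{proposition}

Both claims come from the following lemma, which says that $\D_A$ agrees with $\D$ up to the distance at which it first touches a free side.

\begin{lemma}\label{lem:key}
Let $0<r\le\infty$. If $K=\D_A\cap B(x,r)$ meets no free side, then $K\subset\D$.
\end{lemma}

\begin{proof}
A point of $\partial U_A$ belongs both to a tile that has been laid down and to one that has not. Turning around the point from the first tile to the second, we cross a free side that contains it. Hence $K$ avoids $\partial U_A$. As $K$ is convex and contains $x\in U_A$, we get $K\subset U_A$.

Let $p\in K$ lie in the interior of a tile $\alpha\Pi$, and choose $\gamma\in\Gamma$ with $\gamma p\in\D$. Then $\gamma p\in\D_A$ and $d(x,\gamma p)\le d(x,p)<r$, so $\gamma p\in K$. Thus $p$ and $\gamma p$ both lie in $U_A$. The only tiles that contain them are $\alpha\Pi$ and $\gamma\alpha\Pi$, respectively, so $\alpha$ and $\beta=\gamma\alpha$ both belong to $A$. Therefore $p\in\D_A\subset H(\alpha\beta^{-1})=H(\gamma^{-1})$, that is,
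\[
d(x,p)\le d(\gamma^{-1}x,p)=d(x,\gamma p).
\]
Since $\gamma p$ is a point of its orbit closest to $x$, so is $p$. This means that $p\in\D$.

The set $K$ is convex and contains a neighborhood of $x$, and the union of the sides of all tiles is nowhere dense. So the points $p$ considered above are dense in $K$. As $\D$ is closed, $K\subset\D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:correct}]
The first tile $\Pi$ contains $x\in\D$. Each later tile contains the point $y$ chosen in Step~\ref{step:loop}, so it suffices to show that $y\in\D$. This is clear if $y=x$. Otherwise, by the choice of $y$, Lemma~\ref{lem:key} applies with $r=d(x,y)$. The half-open segment $[x,y)$ lies in $\D_A\cap B(x,r)$ by convexity, hence in $\D$, and so does its limit point $y$.

If the loop stops, then Lemma~\ref{lem:key} applies with $r=\infty$ and gives $\D_A\subset\D$. The reverse inclusion always holds.
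\end{proof}

\section{Counting the tiles}\label{sec:count}

Let $N$ be the number of elements $\gamma\in\Gamma$ such that $\gamma\Pi$ meets $\D$.

\begin{proposition}\label{prop:count}
$N\le216\,gL\Delta/s^2$.
\end{proposition}

\begin{proof}
Cut $\partial\Pi$ into $\lfloor2L/s\rfloor+1$ closed arcs of equal length, and each side of $\D$ into $\lfloor4\Delta/s\rfloor+1$ closed arcs of equal length. All these arcs are shorter than $s/2$. By~\eqref{eq:sizes}, there are at most $3L/s$ of them on $\partial\Pi$ and at most $12g\cdot6\Delta/s$ on $\partial\D$.

Suppose that $\gamma\Pi$ meets $\D$. These two closed topological disks have the same area, so neither lies in the interior of the other, and their boundaries must intersect. Hence there are arcs $a\subset\partial\Pi$ and $b\subset\partial\D$ such that $\gamma a$ meets $b$.

The pair $(a,b)$ determines $\gamma$. Indeed, if $p,p'\in a$ and $\gamma,\gamma'\in\Gamma$ satisfy $\gamma p\in b$ and $\gamma'p'\in b$, then
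\[
d(\gamma p,\gamma'p)\le d(\gamma p,\gamma'p')+d(p',p)<\frac s2+\frac s2=s,
\]
which forces $\gamma=\gamma'$. So $N$ is at most the number of pairs $(a,b)$.
\end{proof}

\section{Bounding the running time}\label{sec:time}

Each iteration adds a new element to $A$, and $|A|\le N$ throughout by Proposition~\ref{prop:correct}. The algorithm therefore stops after fewer than $N$ iterations, and its output is $\D$. Only the cost of each step remains to be examined.

All geometric primitives are Euclidean. We place $x$ at the origin of the Poincar\'e disk, store isometries as M\"obius transformations, and draw segments and half-planes in the Klein disk, using the map $z\mapsto k=2z/(1+|z|^2)$. There, geodesics are straight, the distance to $x$ is an increasing function of $|k|$, and $H(\gamma)$ is given by the linear inequality $\langle k,w\rangle\le|w|^2$, where $w=\gamma(0)$ in Poincar\'e coordinates. Hence a constant number of arithmetic operations and comparisons suffices to compose, invert, or compare isometries, to clip a segment by a half-plane, or to find the point of a segment closest to $x$.

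There are $O(gN)$ records at any time, and one scan of them finds $y$ and $\alpha e$, or detects that the loop is over. When an element is added to $A$, we clip the $O(gN)$ old sides by the $O(N)$ new half-planes, and the $O(g)$ new sides by all $O(N^2)$ half-planes. The flags are updated with $O(gN)$ comparisons of isometries. An iteration thus takes time $O(gN^2)$, and the whole loop takes time $O(gN^3)$.

In Step~\ref{step:out}, we intersect at most $N^2$ Euclidean half-planes, which takes time $O(N^2\log N)$ \cite[Section~4.2]{bcko}. The intersection is convex and meets the open unit disk in the compact set $\D$, so it equals $\D$. We obtain the sides of $\D$ in cyclic order. Each of them comes with the element $\alpha\beta^{-1}$ that defines its half-plane, and this element is its side pairing. Together with Proposition~\ref{prop:count}, this proves the following.

\begin{theorem}\label{th:final}
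Let $S$ be a closed orientable hyperbolic surface of genus $g$, diameter $\Delta$, and systole $s$. From a fundamental polygon $\Pi$ of perimeter $L$, its side pairings, and a point $x\in\Pi$, the algorithm of Section~\ref{sec:algo} computes the Dirichlet domain centered at $x$ and its side pairings in time $O(g^4\Delta^3L^3/s^6)$, with an absolute constant.
\end{theorem}

Theorem~\ref{th:main} follows, since~\eqref{eq:sizes} and $g\ge2$ give
\[
g^4\Delta^3L^3/s^6\;\le\;g^4(L/s)^6\;\le\;s^{-6}\,(g^2L)^{6g-4}.
\]
Like the bound of~\cite{dkpt}, ours depends on the metric, and we claim no bound in terms of $g$ and $L$ alone. Here the dependence is the explicit factor $s^{-6}$. For a fixed surface of any genus, Theorem~\ref{th:final} shows that the running time is $O(L^3)$.

\end{document}
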